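\documentclass[english]{article}
\usepackage{amsmath,amsthm,amssymb,babel}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}

\def\proof{{\it Proof.}\ }
\def\endproof{\hfill $\Box$\par\vskip3mm}
\def\eq#1{(\ref{#1})}
\def\phi{\varphi}
\def\RR{{\mathbb R}}
\def\ba{{\bf a}}
\def\di{\displaystyle}

\title{\sc The full spectrum of a non-homogeneous eigenvalue problem with an indefinite potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip16pt \maketitle

\noindent{\small{\sc Abstract}. We determine the spectrum of an eigenvalue problem in Orlicz--Sobolev spaces with variable exponents and an unbounded, sign-changing potential $V$. Mih\u ailescu, R\u adulescu and Repov\v s showed that it contains $[A(V),\infty)$ and is contained in $[B(V),\infty)$, where $A(V)$ and $B(V)$ are the infima of two Rayleigh quotients. They asked whether $A(V)$ is the lowest eigenvalue. We prove, under weaker hypotheses, that the spectrum is a closed half-line $[\Lambda(V),\infty)$ with $B(V)\leq\Lambda(V)<A(V)$, so the answer is always negative. The first inequality can be strict and can be an equality. Every $\lambda>\Lambda(V)$ has two nonnegative eigenfunctions if $V$ is generic or if its negative part is sufficiently integrable. The operator may depend measurably on $x$, and the results also answer a question of Mih\u ailescu and R\u adulescu on the $(p_1(x),p_2(x))$-Laplacian.}

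\section{Introduction and preliminary results}

Let $\Omega\subset\RR^N$, $N\geq2$, be a bounded domain. This paper describes the set of real numbers $\lambda$ for which the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-{\rm div}(a(x,|\nabla u|)\nabla u)+V(x)|u|^{m(x)-2}u=\lambda(|u|^{q_1(x)-2}+|u|^{q_2(x)-2})u &\mbox{in }\Omega,\\
u=0 &\mbox{on }\partial\Omega
\end{array}\right.
\end{equation}
has a nontrivial solution. The exponents $m,q_1,q_2$ lie between the growth rates of the operator at zero and at infinity.

Mih\u ailescu, R\u adulescu and Repov\v s \cite{MRR} treated the case $a(x,t)=a_1(t)+a_2(t)$. They introduced two numbers $B(V)\leq A(V)$, whose definitions are recalled in Section 2. Their main theorem says that all $\lambda\geq A(V)$ are eigenvalues and that no $\lambda<B(V)$ is. Whether $A(V)$ is the lowest eigenvalue was left open. Mih\u ailescu and R\u adulescu \cite{MR} had obtained a result of the same form for the $(p_1(x),p_2(x))$-Laplacian with $V=0$. In \cite[Remark 1]{MR} they asked whether the two thresholds differ and whether there are eigenvalues between them. Results with two such thresholds also appear in \cite{AA,BCCR,CRR}.

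More is known when the problem has additional structure. The closest work is that of Fukagai and Narukawa \cite{FN}, on $-{\rm div}(a(|\nabla u|)\nabla u)=\lambda f(x,u)$ with $a$ of class $C^1$. They found a threshold with no positive solution below it, at least one at it, and at least two above it. Thus, for $V=0$ and a smooth operator independent of $x$, this picture for positive solutions is due to them. A threshold curve for the $(p,q)$-Laplacian with two parameters was constructed by Bobkov and Tanaka \cite{BT}. In the terminology of Il'yasov \cite{I2}, $A(V)$ and $B(V)$ are the zero-energy and the Nehari extreme values. For sums of homogeneous operators, Silva \cite{Si} found solutions slightly beyond the zero-energy value, and gave examples in which the Nehari value is, or is not, the true threshold. For anisotropic operators with intermediate growth, nonexistence for small $\lambda$ and multiplicity for large $\lambda$ are proved in \cite{CSS}.

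Multiplicity up to the threshold is usually derived from $C^1$ estimates, a strong comparison principle, and the equivalence of $C^1$ and Sobolev local minimizers \cite{BN,TF}. These tools are not available for \eq{P}, since $a$ need not be differentiable and $V$ may be too singular for solutions to be Lipschitz. We use the order structure of the energy space and integral estimates instead.

We now fix the setting. For a measurable exponent $h$ we write $h^-$ and $h^+$ for its essential infimum and supremum. The positive and negative parts of a function $u$ are $u_+$ and $u_-$, and $|\cdot|_s$ is the norm of $L^s(\Omega)$. Put $\phi(x,t)=a(x,t)t$, $\phi(x,0)=0$, and $\Phi(x,t)=\int_0^t\phi(x,s)\,ds$. We suppose that $\phi$ is measurable in $x$ and is an increasing homeomorphism of $[0,\infty)$ in $t$. Our hypotheses are that, for some constants $\ell,L$, $c_0>0$ and $1<p_2<p_1$,
\begin{equation}\label{H1}
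\Phi(\cdot,1)\in L^\infty(\Omega),\qquad 1<\ell\leq\frac{t\phi(x,t)}{\Phi(x,t)}\leq L,\qquad \Phi(x,t)\geq c_0(t^{p_1}+t^{p_2})\qquad(t>0),
\end{equation}
\begin{equation}\label{H2}
p_2<h^-\leq h^+<p_1\quad\mbox{for each of the measurable exponents }h=m,\ q_1,\ q_2,
\end{equation}
\begin{equation}\label{H3}
V\in L^r(\Omega),\qquad\mbox{where }r>1\mbox{ and }r\geq N/m^-.
\end{equation}

\noindent{\bf Remark 1.} 1) In \cite{MRR} one has $\Phi=\Phi_1+\Phi_2$, independent of $x$. Let $(\phi_i)_0$ and $(\phi_i)^0$ be the infimum and the supremum of $t\phi_i(t)/\Phi_i(t)$. The hypotheses of that paper are that $\partial\Omega$ is smooth, the exponents are continuous, the functions $\Phi_i(\sqrt t)$ are convex, and
\begin{equation}\label{old}
\begin{array}{c}
1<(\phi_2)_0\leq(\phi_2)^0<q_2^-\leq q_2^+\leq m^-\leq m^+\leq q_1^-\leq q_1^+<(\phi_1)_0\leq(\phi_1)^0<N,\\[2mm]
q_1^+<\di\frac{N(\phi_2)_0}{N-(\phi_2)_0},\qquad V\in L^{r(x)}(\Omega)\mbox{ with }r\in C(\overline\Omega),\ r(x)>\frac N{m^-}.
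\end{array}
\end{equation}
Since $\Phi_1(t)\geq\Phi_1(1)t^{(\phi_1)_0}$ for $t\geq1$ and $\Phi_2(t)\geq\Phi_2(1)t^{(\phi_2)^0}$ for $t\leq1$, conditions \eq{H1}--\eq{H3} follow with $p_1=(\phi_1)_0$ and $p_2=(\phi_2)^0$.

2) The problem in \cite{MR} has $a(x,t)=t^{p_1(x)-2}+t^{p_2(x)-2}$, $V=0$, and a single exponent $q$ with $p_2^+<q^-\leq q^+<p_1^-$. It is covered by taking $m=q_1=q_2=q$, replacing $\lambda$ by $\lambda/2$, and using the constants $p_1^-$ and $p_2^+$ in \eq{H1}.
\smallskip

From now on we usually omit the variable $x$, and we write $\ba(\xi)=a(x,|\xi|)\xi$. By \eq{H1}, $\Phi(st)\leq s^L\Phi(t)$ for $s\geq1$. Distinguishing the cases $t\leq\theta s$ and $t>\theta s$, we obtain
\begin{equation}\label{young}
\phi(s)t\leq L\theta\,\Phi(s)+L\theta^{1-L}\Phi(t),\qquad s,t\geq0,\quad 0<\theta\leq1.
\end{equation}
The generalized Orlicz space $L_\Phi(\Omega)$ is reflexive; see \cite[Chapter 3]{HH}. Let $X$ be the completion of $C_0^\infty(\Omega)$ for the Luxemburg norm $\|u\|=\|\,|\nabla u|\,\|_\Phi$. It is a reflexive space, continuously embedded in $W_0^{1,p_1}(\Omega)$. In the setting of \cite{MRR} it equals $W_0^1L_{\Phi_1}(\Omega)$. The functional
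$$J_0(u)=\int_\Omega\Phi(|\nabla u|)\,dx$$
is convex and of class $C^1$, with $\langle J_0'(u),v\rangle=\int_\Omega\ba(\nabla u)\cdot\nabla v\,dx$. The value $J_0(u)$ lies between $\|u\|^\ell$ and $\|u\|^L$.

Lipschitz functions with compact support belong to $X$, by mollification. Approximation and reflexivity then show that $(u-k)_+\in X$ for $u\in X$ and $k\geq0$. They also show that $\zeta g(u_+)\in X$ if $\zeta\in C_0^1(\Omega)$ and $g\in C^1([0,\infty))$ is bounded and Lipschitz. In particular $X$ is a lattice. The map $u\mapsto u_+$ is continuous on $X$, by dominated convergence.

We shall need the usual $(S_+)$ property:
\begin{equation}\label{S}
u_n\rightharpoonup u\ \mbox{ and }\ \limsup_{n\to\infty}\langle J_0'(u_n),u_n-u\rangle\leq0\quad\Longrightarrow\quad u_n\to u\mbox{ in }X.
\end{equation}
Indeed, the nonnegative functions $(\ba(\nabla u_n)-\ba(\nabla u))\cdot\nabla(u_n-u)$ tend to $0$ in $L^1$. By strict monotonicity, $\nabla u_n\to\nabla u$ a.e.\ along a subsequence. Convexity gives $\limsup J_0(u_n)\leq J_0(u)$. Fatou's lemma, applied to $2^L(\Phi(|\nabla u_n|)+\Phi(|\nabla u|))-\Phi(|\nabla u_n-\nabla u|)$, now gives $J_0(u_n-u)\to0$.

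\section{The main results}

For $u\in X$ let
$$J_V(u)=J_0(u)+\int_\Omega\frac{V}{m}|u|^{m}\,dx,\qquad I(u)=\int_\Omega\Big(\frac{|u|^{q_1}}{q_1}+\frac{|u|^{q_2}}{q_2}\Big)dx.$$
A real number $\lambda$ is an {\it eigenvalue} of \eq{P}, with {\it eigenfunction} $u\in X\setminus\{0\}$, if $J_V'(u)=\lambda I'(u)$. The two thresholds of \cite{MRR} are
$$A(V)=\inf_{u\in X\setminus\{0\}}\frac{J_V(u)}{I(u)},\qquad B(V)=\inf_{u\in X\setminus\{0\}}\frac{\langle J_V'(u),u\rangle}{\langle I'(u),u\rangle}.$$

\begin{teo}\label{t1}
Under hypotheses \eq{H1}--\eq{H3} there is a real number $\Lambda(V)$ with the following properties.

\noindent a) The set of eigenvalues of \eq{P} is exactly $[\Lambda(V),\infty)$.

\noindent b) $B(V)\leq\Lambda(V)<A(V)$.

\noindent c) Each $\lambda\geq\Lambda(V)$ has a bounded eigenfunction $U_\lambda\geq0$ such that $|u|\leq U_\lambda$ for every eigenfunction $u$ whose eigenvalue is at most $\lambda$.

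\noindent d) The map $V\mapsto\Lambda(V)$ is nondecreasing and lower semicontinuous on $L^r(\Omega)$.

\noindent e) If $\phi$ does not depend on $x$, then nonnegative eigenfunctions are positive a.e., and
\begin{equation}\label{minmax}
\Lambda(V)=\min_{u\in X,\ u>0\ {\rm a.e.}}\ \ \sup_{v\in X\setminus\{0\},\ v\geq0}\ \frac{\langle J_V'(u),v\rangle}{\langle I'(u),v\rangle}.
\end{equation}
\end{teo}

So $A(V)$ is never the lowest eigenvalue. In the problem of \cite{MR} the two thresholds always differ, and the eigenvalues between them form a nondegenerate interval. Theorem \ref{t1} does not require the ordering of $m,q_1,q_2$ or the two restrictions involving $N$ and the indices in \eq{old}. Nor does it require convexity of $\Phi_i(\sqrt t)$ or smoothness of $\partial\Omega$. Formulas of the type \eq{minmax} come from Il'yasov's extended functional method \cite{I1}.

For multiplicity we use a uniform convexity condition. Set
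$$D(\xi,\eta)=\Phi(|\xi+\eta|)-\Phi(|\xi|)-\ba(\xi)\cdot\eta\geq0 .$$
The condition is that for every $\epsilon>0$ there is $C_\epsilon$, independent of $x$, with
\begin{equation}\label{UC}
\Phi(|\eta|)\leq\epsilon\,\Phi(|\xi|)+C_\epsilon D(\xi,\eta),\qquad\xi,\eta\in\RR^N.
\end{equation}
It holds in both cases of Remark 1, as we check at the start of Section 4. Define
$$\overline\Lambda(V)=\lim_{\delta\searrow0}\Lambda(V+\delta V_-).$$
This limit exists by Theorem \ref{t1} d).

\begin{teo}\label{t2}
Assume \eq{H1}--\eq{H3} and \eq{UC}. Then $\Lambda(V)\leq\overline\Lambda(V)<A(V)$, and every $\lambda>\overline\Lambda(V)$ has a nonnegative eigenfunction different from $U_\lambda$. The same conclusion holds for every $\lambda>\Lambda(V)$ in each of the following cases:

\noindent a) $V\geq0$, or $V$ belongs to a certain dense $G_\delta$ subset of $L^r(\Omega)$;

\noindent b) $q_2\leq m\leq q_1$ and $V$ is bounded from below;

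\noindent c) $q_2\leq m\leq q_1$, $\Phi(x,\sqrt t)$ is convex in $t$, $p_2<N$, and $V_-\in L^{N(p_2-1)/p_2}(\Omega)$.
\end{teo}

Under the hypotheses of \cite{MRR}, only the last condition in c) is additional. With it, \eq{P} has no nontrivial solution for $\lambda<\Lambda(V)$, at least one positive solution for $\lambda=\Lambda(V)$, and at least two ordered positive solutions for $\lambda>\Lambda(V)$. We have not been able to decide whether the second solution exists for $\Lambda(V)<\lambda\leq\overline\Lambda(V)$ when $V$ is not covered by a)--c). This does not affect the description of the spectrum.

The last theorem shows that neither the first inequality in Theorem \ref{t1} b) nor the exponent $N/m^-$ can be improved.

\begin{teo}\label{t3}
a) Assume \eq{H1} and \eq{H2}. Let $\partial\Omega$ be smooth, and let $\phi\in C^1((0,\infty))$ be independent of $x$, with
$$0<\inf_{t>0}\frac{t\phi'(t)}{\phi(t)}\leq\sup_{t>0}\frac{t\phi'(t)}{\phi(t)}<\infty,\qquad\limsup_{t\searrow0}\frac{t\phi'(t)}{\phi(t)}\leq p_2-1.$$
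If $V=0$, or if $V$ is bounded and $m=q_1=q_2$ is constant, then $B(V)<\Lambda(V)$.

\noindent b) There is a problem satisfying all the hypotheses of \cite{MRR} for which $B(V)=\Lambda(V)$. In this example $\Lambda(V)$ has a continuum of positive eigenfunctions.

\noindent c) Assume \eq{H1} and \eq{H2} with $m$ constant, and let $1<r<N/m$. Then there is $V\in L^r(\Omega)$ for which every real number is an eigenvalue.
\end{teo}

\section{Proof of Theorem \ref{t1}}

We write $f(u)=|u|^{q_1-2}u+|u|^{q_2-2}u$ and
$$K_V(u)=\int_\Omega\big(|V||u|^m+|u|^{q_1}+|u|^{q_2}\big)\,dx.$$
The letters $c$ and $C$ denote positive constants which may change from line to line.

Since $r>1$ and $r\geq N/m^-$, we have $W_0^{1,s}(\Omega)\subset L^{sr'}(\Omega)$ for all $s\geq m^-$, where $r'=r/(r-1)$. Fix $\bar s<p_1$ larger than $m^+,q_1^+,q_2^+$. Then $X$ is compactly embedded in $Y=L^{\bar sr'}(\Omega)$. For $h=m,q_1,q_2$, the maps $u\mapsto|u|^h$ and $u\mapsto|u|^{h-2}u$ are continuous from $Y$ to $L^{r'}(\Omega)$ and to $L^{\bar s'r'}(\Omega)$, respectively. Hence $K_V$, $I$ and $J_V-J_0$ are of class $C^1$ on $X$. These functionals and their derivatives take weakly convergent sequences to strongly convergent ones.

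Call a family ${\cal V}\subset L^r(\Omega)$ {\it uniformly integrable} if $\sup_{V\in{\cal V}}|V\chi_{\{|V|>M\}}|_r\to0$ as $M\to\infty$. A sequence that converges in $L^r(\Omega)$ is such a family.

\begin{lemma}\label{l1}
We have $K_V(u)/J_0(u)\to0$ both as $\|u\|\to0$ and as $\|u\|\to\infty$. The convergence is uniform for $V$ in a uniformly integrable family.
\end{lemma}
\proof By \eq{H1}, $c_0\int_\Omega|\nabla u|^s\,dx\leq J_0(u)$ for all $s\in[p_2,p_1]$. Given $s\in(p_2,p_1)$, choose $\sigma\in(p_2,s)$ so close to $s$ that $W_0^{1,\sigma}(\Omega)\subset L^s(\Omega)$. Then
$$\int_\Omega|u|^s\,dx\leq C\min\{J_0(u)^{s/\sigma},\,J_0(u)^{s/p_1}\},$$
which is $o(J_0(u))$ in both limits. For $s=m^\pm$ and $W\in L^r(\Omega)$ we also have
$$\int_\Omega|W||u|^s\,dx\leq|W|_r|u|_{sr'}^s\leq C|W|_rJ_0(u).$$
Use $|u|^h\leq|u|^{h^-}+|u|^{h^+}$ and split $V$ at the height $M$. This gives
$$K_V(u)\leq(M+1)\,o(J_0(u))+C|V\chi_{\{|V|>M\}}|_r\,J_0(u),$$
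where the term $o(J_0(u))$ does not depend on $V$ or $M$. Since $M$ is arbitrary, the lemma follows. \endproof

\begin{lemma}\label{l2}
Let $(V_n)$ be uniformly integrable and converge weakly to $V$ in $L^r(\Omega)$. Let $(\lambda_n,u_n)$ be an eigenpair for $V_n$, with $\sup_n\lambda_n<\infty$. Then a subsequence of $(\lambda_n,u_n)$ converges in $\RR\times X$ to an eigenpair for $V$.
\end{lemma}
\proof Testing with $u_n$ gives $J_0(u_n)\leq CK_{V_n}(u_n)$. By Lemma \ref{l1}, $c\leq\|u_n\|\leq C$. Along a subsequence, $u_n\to u$ weakly in $X$ and strongly in $Y$. We have $u\neq0$, since otherwise $K_{V_n}(u_n)\to0$. It follows that $\lambda_n=\langle J_{V_n}'(u_n),u_n\rangle/\langle I'(u_n),u_n\rangle$ is bounded, and we may suppose that $\lambda_n\to\lambda$.

Testing with $u_n-u$ gives $\langle J_0'(u_n),u_n-u\rangle\to0$, so $u_n\to u$ in $X$ by \eq{S}. For $v\in X$ we have $|u_n|^{m-2}u_nv\to|u|^{m-2}uv$ in $L^{r'}(\Omega)$. We can therefore pass to the limit in the equation. \endproof

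Define
$$T_{V,\lambda}(u)=J_0(u)+\int_\Omega\frac Vm\,u_+^m\,dx-\lambda I(u_+),\qquad F_\lambda(u)=J_V'(u)-\lambda I'(u).$$
By Lemma \ref{l1}, $T_{V,\lambda}$ is coercive, and $T_{V,\lambda}(u)\geq J_0(u)/2$ near $0$. It is weakly lower semicontinuous, and it satisfies the Palais--Smale condition by \eq{S}. For $u\geq0$ we have $T_{V,\lambda}'(u)=F_\lambda(u)$. Testing with $u_-$ shows that the nonzero critical points of $T_{V,\lambda}$ are nonnegative eigenfunctions.

We call $w\in X$ a {\it subsolution at $\lambda$} if $\langle F_\lambda(w),v\rangle\leq0$ for all $v\in X$ with $v\geq0$. A nonnegative subsolution remains one when $\lambda$ is increased or $V$ is decreased. The next lemma adapts two classical tools, Kato's inequality and the variational form of Perron's method \cite[Theorem I.2.4]{St}.

\begin{lemma}\label{l3}
a) If $F_\lambda(u_1)=F_\lambda(u_2)=0$, then $\max\{u_1,u_2\}$ is a subsolution at $\lambda$.

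\noindent b) If $w\geq0$ is a subsolution at $\lambda$, then there is $u\geq w$ with $F_\lambda(u)=0$.
\end{lemma}
\proof Put $g(u)=V|u|^{m-2}u-\lambda f(u)$, and fix $v\in X$ with $v\geq0$.

a) Let $d=(u_1-u_2)_+$ and $v_k=\min\{v,kd\}$ for $k\geq1$. On $\{0<kd\leq v\}$ we have $(\ba(\nabla u_1)-\ba(\nabla u_2))\cdot\nabla v_k\geq0$ by monotonicity. Hence
\begin{eqnarray*}
0&=&\langle F_\lambda(u_2),v\rangle+\langle F_\lambda(u_1)-F_\lambda(u_2),v_k\rangle\\
&\geq&\langle F_\lambda(u_2),v\rangle+\int_{\{v<kd\}}(\ba(\nabla u_1)-\ba(\nabla u_2))\cdot\nabla v\,dx+\int_\Omega(g(u_1)-g(u_2))v_k\,dx.
\end{eqnarray*}
As $k\to\infty$, the sets $\{v<kd\}$ increase to $\{u_1>u_2\}$ and $v_k$ increases to $v\chi_{\{u_1>u_2\}}$. The last line thus tends to $\langle F_\lambda(\max\{u_1,u_2\}),v\rangle$.

b) Let $u$ minimize $T_{V,\lambda}$ on the closed convex set $\{u\in X:\ u\geq w\}$. Then $\langle F_\lambda(u),v\rangle\geq0$. Put $d=u-w$, $v_k=\min\{v,kd\}$ and $E_k=\{0<kd<v\}$. Since $u-v_k/k\geq w$, we have $\langle F_\lambda(u),v_k\rangle\leq0$. Since $v-v_k=(v-kd)_+\geq0$, we have $\langle F_\lambda(w),v-v_k\rangle\leq0$. Therefore
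\begin{eqnarray*}
\langle F_\lambda(u),v\rangle&\leq&\langle F_\lambda(u)-F_\lambda(w),(v-kd)_+\rangle\\
&\leq&\int_{E_k}\big(|\ba(\nabla u)-\ba(\nabla w)||\nabla v|+|g(u)-g(w)|v\big)\,dx.
\end{eqnarray*}
Here we used monotonicity and the fact that $\nabla u=\nabla w$ a.e.\ on $\{d=0\}$. The sets $E_k$ decrease to a null set, so $\langle F_\lambda(u),v\rangle=0$. As $X$ is a lattice, $F_\lambda(u)=0$. \endproof

\begin{lemma}\label{l4}
The number $A(V)$ is finite and is an eigenvalue. For all small $\delta>0$, the number $A(V)-\delta$ is an eigenvalue for the potential $V+\delta V_-$.
\end{lemma}
\proof The first assertion is obtained as in \cite{MRR}. A minimizing sequence for $A=A(V)$ satisfies $J_0(u_n)\leq CK_V(u_n)$. As in Lemma \ref{l2}, a subsequence has a weak limit $u_0\neq0$. By lower semicontinuity, $A=J_V(u_0)/I(u_0)\in\RR$. Replacing $u_0$ by $|u_0|$, we may assume $u_0\geq0$. Now $T_{V,A}\geq0$ and $T_{V,A}(u_0)=0$, so $u_0$ is an eigenfunction.

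Choose $\rho\in(0,\|u_0\|)$ and $\eta>0$ such that $T_{V,A}\geq\eta$ on the sphere $\|u\|=\rho$. The functional $T^\delta=T_{V+\delta V_-,\,A-\delta}$ satisfies $T^\delta\geq T_{V,A}$ and $T^\delta(0)=0$. Moreover $T^\delta(u_0)<\eta$ for small $\delta$. The mountain pass theorem \cite{St} gives a critical point of $T^\delta$ at a level at least $\eta$, and this point is nonzero. \endproof

\begin{lemma}\label{l5}
Every nonnegative eigenfunction $u$ is bounded. If $\phi$ does not depend on $x$, then $u>0$ a.e.
\end{lemma}
\proof We use the standard truncation and logarithmic test functions. Put $p=p_1$, $b=|V|+2|\lambda|$ and $\Omega_k=\{u>k\}$ for $k\geq1$. Since $r>N/p$, there is $\tau>pr'$ with $W_0^{1,p}(\Omega)\subset L^\tau(\Omega)$. Let $\beta=1/(pr')-1/\tau>0$. Testing with $(u-k)_+$ gives
$$|(u-k)_+|_\tau^p\leq C\int_{\Omega_k}b\,u^p\,dx\leq C|\Omega_k|^{p\beta}|(u-k)_+|_\tau^p+Ck^p|\Omega_k|^{1/r'}.$$
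For large $k$ the first term on the right can be absorbed. The function $j(k)=\int_\Omega(u-k)_+\,dx$ then satisfies
$$j(k)\leq Ck|\Omega_k|^{1+\beta}=Ck(-j'(k))^{1+\beta}\quad\mbox{for a.e.\ large }k.$$
As long as $j>0$, this gives $(j^{\beta/(1+\beta)})'\leq-ck^{-1/(1+\beta)}$. The right side is not integrable at infinity, so $j(k)=0$ for some $k$.

Now let $\phi$ be independent of $x$. The function $G(t)=t/\Phi(t)$ satisfies $(\ell-1)/\Phi\leq-G'\leq(L-1)/\Phi$. Take $\zeta\in C_0^\infty(\Omega)$ with $0\leq\zeta\leq1$, put $u_\epsilon=u+\epsilon$, and test with $\zeta^LG(u_\epsilon)$. Since $t^s\leq\Phi(t)/c_0$ for $s\in[p_2,p_1]$, we get
$$(\ell-1)\int_\Omega\zeta^L\frac{\Phi(|\nabla u|)}{\Phi(u_\epsilon)}\,dx\leq C\int_\Omega\zeta^{L-1}\frac{\phi(|\nabla u|)u_\epsilon}{\Phi(u_\epsilon)}\,dx+C\int_\Omega b\,dx.$$
Apply \eq{young} with $\theta$ equal to a small multiple of $\zeta$. It follows that the left side is bounded independently of $\epsilon$. By convexity, $s/t\leq1+\Phi(s)/\Phi(t)$. Hence $\nabla\log(1+u/\epsilon)$ is bounded in $L^1_{\rm loc}(\Omega)$ as $\epsilon\searrow0$.

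Suppose that $u$ vanishes on a subset of positive measure of a ball compactly contained in $\Omega$. Poincar\'e's inequality then bounds the integral of $\log(1+u/\epsilon)$ over that ball, so $u=0$ a.e.\ in the ball. Since $\Omega$ is connected and $u\neq0$, this cannot happen. \endproof

We can now prove the theorem. The set of eigenvalues is nonempty by Lemma \ref{l4}. By Lemma \ref{l2} with $V_n=V$, it has a least element $\Lambda(V)$.

Let $u$ be an eigenfunction with eigenvalue $\mu$. Then so is $-u$, and Lemma \ref{l3} a) shows that $|u|$ is a subsolution at $\mu$. It is therefore a subsolution at every $\lambda\geq\mu$. By Lemma \ref{l3} b), each such $\lambda$ has an eigenfunction $\tilde u\geq|u|$. This proves a). It also shows that
\begin{equation}\label{char}
\lambda\geq\Lambda(V)\quad\Longleftrightarrow\quad\mbox{there is a subsolution }w\geq0,\ w\neq0,\mbox{ at }\lambda.
\end{equation}
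Thus $\Lambda$ is nondecreasing in $V$. It is lower semicontinuous by Lemma \ref{l2}, so d) holds.

Testing the equation with the eigenfunction itself gives $B(V)\leq\Lambda(V)$. By Lemma \ref{l4} and monotonicity,
\begin{equation}\label{gap}
\Lambda(V)\leq\Lambda(V+\delta V_-)\leq A(V)-\delta\quad\mbox{for small }\delta>0.
\end{equation}
This proves b).

For $\lambda\geq\Lambda(V)$, the eigenfunctions with eigenvalue $\lambda$ form a compact set, by Lemma \ref{l2}. Let $U_\lambda$ maximize $\int_\Omega u\,dx$ on this set. Let $u$ be an eigenfunction with eigenvalue $\mu\leq\lambda$, and take $\tilde u\geq|u|$ as above. Lemma \ref{l3} gives an eigenfunction for $\lambda$ lying above $\max\{U_\lambda,\tilde u\}$. By the choice of $U_\lambda$ it equals $U_\lambda$, so $|u|\leq U_\lambda$. Together with Lemma \ref{l5}, this proves c).

Finally, let $\phi$ be independent of $x$. Positivity was proved in Lemma \ref{l5}. If $u>0$ a.e.\ and the supremum in \eq{minmax} is a finite number $\mu$, then $u$ is a subsolution at $\mu$. So $\mu\geq\Lambda(V)$ by \eq{char}. Equality holds for $u=U_{\Lambda(V)}$, and e) follows. \endproof

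\noindent{\bf Remark 2.} The optimization result \cite[Theorem 2]{MRR} for $A$ also holds for the lowest eigenvalue. Let $r(x)$ be continuous on $\overline\Omega$ with $r^->\max\{1,N/m^-\}$, and let $S\subset L^{r(x)}(\Omega)$ be nonempty, bounded, closed and convex. Then $S$ is weakly compact, and it is uniformly integrable in $L^r(\Omega)$ for $\max\{1,N/m^-\}<r<r^-$. Lemma \ref{l2}, applied to a minimizing sequence, shows that $\Lambda$ attains its minimum on $S$.

\section{Proof of Theorem \ref{t2}}

We first verify \eq{UC} in the cases of Remark 1. If $\Phi(\sqrt t)$ is convex, then it is superadditive. The parallelogram law gives the Clarkson-type inequality
$$\tfrac12\big(\Phi(|\xi|)+\Phi(|\xi+\eta|)\big)\geq\Phi(|\xi+\eta/2|)+\Phi(|\eta|/2).$$
Since $\Phi(|\xi+\eta/2|)\geq\Phi(|\xi|)+\ba(\xi)\cdot\eta/2$, we obtain
\begin{equation}\label{clark}
D(\xi,\eta)\geq2^{1-L}\Phi(|\eta|).
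\end{equation}
For $\Phi=t^{p(x)}/p(x)$ with $1<p^-\leq p^+<\infty$ and $\epsilon<1$, inequality \eq{UC} is clear when $|\eta|\leq\epsilon|\xi|$. Otherwise it follows from homogeneity, because $D$ has a positive minimum on the compact set where $|\eta|=1$, $|\xi|\leq1/\epsilon$ and $p\in[p^-,p^+]$. Condition \eq{UC} is also preserved under sums.

Fix $\lambda$ and write $T=T_{V,\lambda}$. Call $w\in X$ a {\it barrier} if $w\geq0$, $w\neq0$, and
$$T(w-z)\geq T(w)\quad\mbox{for all }z\in X\mbox{ with }z\geq0\mbox{ and }\|z\|\mbox{ small}.$$
In the semilinear case, the idea of showing directly that a minimizer above a subsolution is a Sobolev local minimizer appears in Alama \cite{Al}. Lemma \ref{l6} is a version of that idea. The estimates needed for our operators are in Lemmas \ref{l7} and \ref{l8}.

\begin{lemma}\label{l6}
If a barrier exists, then $\lambda$ has two distinct nonnegative eigenfunctions.
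\end{lemma}
\proof Let $w$ be a barrier and let $u_1$ minimize $T$ on $\{u\geq w\}$. As $u\to u_1$ in $X$, the function $z=(w-u)_+$ tends to $(w-u_1)_+=0$. Also $\min\{u,w\}=w-z$. Since $T$ is an integral functional, for $u$ close to $u_1$ we have
$$T(u)=T(\max\{u,w\})+T(w-z)-T(w)\geq T(u_1).$$
So $u_1\neq0$ is a local minimizer of $T$ in $X$, and $0$ is another one. By Pucci and Serrin \cite{PS}, a $C^1$ functional on a Banach space which satisfies the Palais--Smale condition and has two local minimizers has a third critical point. \endproof

For $w,z\geq0$ and $s>1$ set
$$R_s=\int_0^z\big(w^{s-1}-(w-t)_+^{s-1}\big)\,dt\geq0.$$
A direct computation gives, for nonnegative $w,z\in X$,
\begin{equation}\label{exp}
T(w-z)-T(w)=\int_\Omega D(\nabla w,-\nabla z)\,dx-\langle F_\lambda(w),z\rangle+\int_\Omega\big(VR_m-\lambda(R_{q_1}+R_{q_2})\big)\,dx.
\end{equation}

\begin{lemma}\label{l7}
If \eq{UC} holds and $\lambda>\overline\Lambda(V)$, then a barrier exists.
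\end{lemma}
\proof Choose $\delta\in(0,1)$ with $\lambda-\delta\geq\Lambda(V+\delta V_-)$. Let $w\geq0$ be an eigenfunction for the potential $V+\delta V_-$ and the eigenvalue $\lambda-\delta$. Then
$$-\langle F_\lambda(w),z\rangle=\delta\int_\Omega Hz\,dx,\qquad\mbox{where }H=V_-w^{m-1}+f(w).$$
Let $\omega=1-(1-2\kappa)^{p_1-1}$, where $\kappa\in(0,1/2)$ is so small that $(1+|\lambda|)\omega\leq\delta/2$. Given $z\in X$ with $z\geq0$, put
$$y=(z-\kappa w)_+,\qquad E=\{z>\kappa w\}.$$
Split the integral defining $R_s$ at $t=2\kappa w$, and note that $w\leq y/\kappa$ where $z>2\kappa w$. This gives the first inequality below, for $1<s\leq p_1$. The second follows by integrating only over $t>\kappa w$:
\begin{equation}\label{R}
R_s\leq\omega\,w^{s-1}z+\kappa^{1-p_1}y^s,\qquad R_m\geq\big(1-(1-\kappa)^{m^--1}\big)w^{m-1}y.
\end{equation}
From \eq{exp} and \eq{R} we deduce
\begin{equation}\label{low}
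T(w-z)-T(w)\geq\Gamma-CK_V(y),\qquad\Gamma:=\int_\Omega\Big(D(\nabla w,-\nabla z)+V_+R_m+\frac\delta2Hz\Big)dx.
\end{equation}
All three terms in $\Gamma$ are nonnegative. Here and below the constants do not depend on $z$.

We claim that $J_0(y)\leq C\Gamma$. Let $P=\int_E\Phi(|\nabla w|)\,dx$ and $Q=\int_E\Phi(|\nabla z|)\,dx$. Test the equation for $w$ with $y$. Using $y\leq z$ and the second inequality in \eq{R}, we find
$$\int_E\ba(\nabla w)\cdot(\nabla z-\kappa\nabla w)\,dx\geq-C\int_\Omega\big(f(w)+V_+w^{m-1}\big)y\,dx\geq-C\Gamma.$$
Hence $\kappa P\leq\int_E\phi(|\nabla w|)|\nabla z|\,dx+C\Gamma$, and \eq{young} yields
$$P\leq C_1(Q+\Gamma).$$
On the other hand, integrating \eq{UC} over $E$ gives $Q\leq\epsilon P+C_\epsilon\Gamma$. Taking $\epsilon=1/(2C_1)$, we conclude that $P+Q\leq C\Gamma$. Since $J_0(y)\leq2^L(P+Q)$, the claim is proved.

As $z\to0$ in $X$, we have $y\to(-\kappa w)_+=0$ in $X$. By Lemma \ref{l1} and the claim, $K_V(y)\leq o(1)\Gamma$. The right side of \eq{low} is therefore nonnegative for small $\|z\|$. \endproof

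\begin{lemma}\label{l8}
In case c) of Theorem \ref{t2}, $w=U_{\Lambda(V)}$ is a barrier for every $\lambda>\Lambda(V)$.
\end{lemma}
\proof Put $\delta=\lambda-\Lambda(V)$, so that $-\langle F_\lambda(w),z\rangle=\delta\int_\Omega f(w)z\,dx$. Convexity of $\Phi(\sqrt t)$ gives $\Phi(t)\leq\Phi(1)t^2$ for $t\leq1$, so $p_2\geq2$ by \eq{H1}. For $2\leq s\leq p_1$ we have $R_s\leq p_1w^{s-2}z^2$. Hence, for $b\geq0$ and $2\leq\sigma\leq s$,
\begin{equation}\label{split}
bR_s\leq\frac\delta4\,w^{s-1}z+C\,b^{\sigma-1}w^{s-\sigma}z^\sigma,
\end{equation}
with $C$ depending only on $\delta$ and $p_1$. Indeed, the first term suffices when $4p_1bz\leq\delta w$. Otherwise $w^{\sigma-2}\leq(4p_1bz/\delta)^{\sigma-2}$, and the second term suffices.

Let $W=V_-\chi_{\{V_->M\}}$, so that $V_-\leq M+W$. Apply \eq{split} with $(b,s,\sigma)$ equal to each of
$$(|\lambda|,q_1,q_1),\qquad(|\lambda|,q_2,q_2),\qquad(M,m,m),\qquad(W,m,p_2).$$
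Since $q_2\leq m\leq q_1$, we have $w^{s-1}\leq f(w)$ in all four cases, and $z^m\leq z^{q_1}+z^{q_2}$. Recall that $w$ is bounded. Then \eq{exp} and \eq{clark} give
$$T(w-z)-T(w)\geq2^{1-L}J_0(z)-C_MK_0(z)-C\int_\Omega W^{p_2-1}z^{p_2}\,dx,$$
where $C$ does not depend on $M$. By the inequalities of H\"older and Sobolev, the last integral is at most $C|W|_{N(p_2-1)/p_2}^{p_2-1}J_0(z)$. Fix $M$ so large that the last term is at most $2^{-L}J_0(z)$ in absolute value. Lemma \ref{l1} now shows that the right side is nonnegative for small $\|z\|$. \endproof

The inequalities $\Lambda(V)\leq\overline\Lambda(V)<A(V)$ follow from \eq{gap}. Lemmas \ref{l6} and \ref{l7} give the assertion for $\lambda>\overline\Lambda(V)$, and Lemmas \ref{l6} and \ref{l8} give case c). It remains to show that $\overline\Lambda(V)=\Lambda(V)$ in cases a) and b).

This equality is obvious if $V\geq0$, and it holds at every point of continuity of $\Lambda$. By Baire's theorem, a real-valued lower semicontinuous function on a Banach space is continuous on a dense $G_\delta$ set. This proves a). The same argument works in the space $L^{r(x)}(\Omega)$ of \eq{old}.

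In case b), let $w=U_{\Lambda(V)}$. Since $w^{m-1}\leq f(w)$, the function $w$ is a subsolution for the potential $V+\delta V_-$ at $\Lambda(V)+\delta|V_-|_\infty$. By \eq{char},
$$\Lambda(V+\delta V_-)\leq\Lambda(V)+\delta|V_-|_\infty.$$
Letting $\delta\searrow0$ finishes the proof. \endproof

\section{Proof of Theorem \ref{t3}}

a) Suppose that $B(V)=\Lambda(V)=:\Lambda$, and let $u=U_\Lambda$. Then $u$ is bounded and ${\rm div}\,\ba(\nabla u)\in L^\infty(\Omega)$. When $t\phi'(t)/\phi(t)$ lies between two positive constants and $\partial\Omega$ is smooth, such solutions of the homogeneous Dirichlet problem belong to $C^1(\overline\Omega)$. This is Lieberman's regularity theorem \cite[Theorem 1.7 and the remarks following it]{Li}.

Put $\psi(t)=t\phi(t)$, so that $0\leq\psi'\leq C\phi$. The $C^1$ functional
$$v\mapsto\int_\Omega\big(\psi(|\nabla v|)+V|v|^m-\Lambda(|v|^{q_1}+|v|^{q_2})\big)\,dx$$
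is nonnegative by the definition of $B(V)$, and it vanishes at $u$. So its derivative at $u$ is zero. Let $s=\min\{q_1^-,q_2^-\}$ and $0<k<\max u$. Evaluate this derivative at $(u-k)_+$ and subtract $s\langle F_\Lambda(u),(u-k)_+\rangle=0$. We obtain
$$\int_{\{u>k\}}(\psi'-s\phi)(|\nabla u|)\,|\nabla u|\,dx=\int_\Omega\Big(\Lambda\sum_{i=1}^2(q_i-s)u^{q_i-1}-(m-s)Vu^{m-1}\Big)(u-k)_+\,dx.$$
If $V=0$, then $\Lambda>0$ and the right side is nonnegative. If $m=q_1=q_2$ is constant, the right side is zero.

Since $s>p_2$, there is $t_0>0$ with $\psi'<s\phi$ on $(0,t_0)$. The gradient of $u$ vanishes at every maximum point. Hence $|\nabla u|<t_0$ on $\{u>k\}$ when $k$ is close to $\max u$. As $(u-k)_+\neq0$, the left side is then negative, which is a contradiction.
\smallskip

b) Let $\Omega$ be the unit ball of $\RR^5$ and let $m=q_1=q_2=3$. Take $\zeta\in C_0^\infty((-2,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-1,1]$. For small $\epsilon>0$ define
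$$a_1(t)=\frac{t^2}2-\zeta\Big(\frac{t-1}\epsilon\Big)\frac{(t-1)^2}2,\qquad a_2(t)=\frac12.$$
The difference $a_1(t)-t^2/2$ is supported in $[1-2\epsilon,1+2\epsilon]$ and is $O(\epsilon)$ in $C^1$. So $a_1$ is positive and increasing, which makes $\Phi_1(\sqrt t)$ convex. Both indices of $\phi_1$ tend to $4$ as $\epsilon\to0$, and both indices of $\phi_2$ equal $2$. Since $2<3<4<5$ and $3<10/3$, the conditions on the exponents in \eq{old} hold for small $\epsilon$. The sum $a=a_1+a_2$ satisfies
\begin{equation}\label{ex}
a(t)\geq t\quad\mbox{for all }t>0,\qquad a(t)=t\quad\mbox{for }|t-1|\leq\epsilon.
\end{equation}
Let $R=\sqrt{1-\epsilon}$ and
$$u(x)=\int_{|x|}^1\min\{1,R^2/s^2\}\,ds,\qquad V(x)=-\frac{4\chi_{\{|x|<R\}}}{|x|\,u(x)^2}.$$
Then $V\in L^2(\Omega)$, and $2>N/m=5/3$. We have $1-\epsilon\leq|\nabla u|\leq1$ and, in the weak sense,
$$-{\rm div}(|\nabla u|\nabla u)=\frac{4\chi_{\{|x|<R\}}}{|x|}=-Vu^2.$$
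By \eq{ex}, the function $tu$ solves \eq{P} with $\lambda=0$ for every $t\in[1,1+\epsilon]$. Thus $\Lambda(V)\leq0$.

For the reverse bound we use Picone's argument \cite{AH}. Given $v\in C_0^\infty(\Omega)$, test the last equation with $|v|^3/u^2$ and put $\beta=|v||\nabla u|/u$. Then
$$-\int_\Omega V|v|^3\,dx\leq\int_\Omega(3\beta^2|\nabla v|-2\beta^3)\,dx\leq\int_\Omega|\nabla v|^3\,dx\leq\int_\Omega a(|\nabla v|)|\nabla v|^2\,dx.$$
By density, $B(V)\geq0$. Theorem \ref{t1} b) now gives $B(V)=\Lambda(V)=0$.
\smallskip

c) Fix $x_0\in\Omega$ and let $V=-|x-x_0|^{-\alpha}$ with $m<\alpha<N/r$, so that $V\in L^r(\Omega)$. The space $W_0^{1,p_1}(\Omega)$ is compactly embedded in $L^\tau(\Omega)$ for some $\tau>Nm/(N-m)$. If $\alpha$ is close to $m$, then $V\in L^{(\tau/m)'}(\Omega)$. Hence $u\mapsto\int_\Omega Vu_+^m\,dx$ is of class $C^1$, is weakly sequentially continuous, and is bounded in absolute value by $CJ_0(u)^{m/p_1}$. For every $\lambda\in\RR$, the functional $T_{V,\lambda}$ is therefore coercive and attains its minimum.

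Take $\zeta\in C_0^\infty(\RR^N)$ with $\zeta\geq0$ and $\zeta\neq0$, and put $u_\epsilon(x)=\epsilon\zeta((x-x_0)/\epsilon)$. Then
$$T_{V,\lambda}(u_\epsilon)\leq C\epsilon^N-c\,\epsilon^{N+m-\alpha}<0\quad\mbox{for small }\epsilon.$$
So the minimizer is nonzero, and $\lambda$ is an eigenvalue. \endproof

\noindent{\bf Remark 3.} The inequalities in \eq{H2} must be strict. Let $a(t)=t^{p_1-2}+t^{p_2-2}$, $V=0$ and $q_1=q_2=p_i$, where $i=1$ or $i=2$. Let $\mu$ be the first Dirichlet eigenvalue of the $p_i$-Laplacian. Scaling gives $A(0)=B(0)=\mu/2$. Testing the equation with its solution shows that every eigenvalue is larger than $\mu/2$. Thus Theorem \ref{t1} fails at both endpoints.

\end{document}
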